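# Almost coverings represent all generating tuples of triangle groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dutra proved that every generating tuple of the fundamental group of a sufficiently large closed 2-orbifold with only cone singularities is represented by a special almost orbifold covering. We remove the hypothesis "sufficiently large", and we also allow mirror curves. In particular the statement holds for tuples of any length in any triangle group, which answers a question of Dutra. We also show that the Dutra–Weidmann uniqueness of special markings fails for the (2,3,13) triangle group.

## 1. Introduction

Two $n$-tuples in a group are *Nielsen equivalent*, written $T\sim T'$, if they differ by an automorphism of the free group $F_n$. A connected 2-orbifold is *without corners* if each local group is generated by a single rotation or a single reflection. It is *of cone type* if no reflections occur. A *triangle group* is the fundamental group of a sphere with three cone points.

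Let $\mathcal O$ be a closed 2-orbifold without corners. Let $x\in\mathcal O$ have local group of order $p$, and let $D$ be a small neighbourhood of $x$ that is the quotient of a closed disc by this group. Take a connected $d$-sheeted orbifold covering of $\mathcal O\setminus\operatorname{int}D$, and glue in connected coverings of $D$ along all boundary components except one, $C$. The resulting map $\eta:\mathcal O'\to\mathcal O$ is an *almost covering* of degree $d$ with *exceptional point* $x$. Let $k$ be the degree of $C\to\partial D$. Then $\eta$ is *special* if $k\le p$. For cone type these are the definitions of [D1].

A pair $(\eta,T')$ *represents* a tuple $T$ if $T'$ generates $\pi_1\mathcal O'$ and $\eta_*(T')\sim T$. For cone type, $T'$ is *rigid* if it is not Nielsen equivalent to a tuple containing an element corresponding to $C$. Following [DW], the pair is a *special marking* if $k<p$, $k\nmid p$ and $T'$ is rigid.

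### Previous results

- Louder [L], extending Zieschang [Z], proved that any two generating tuples of the same length of a closed surface group are Nielsen equivalent. Lustig and Moriah [LM] distinguished the standard generating tuples of most Fuchsian groups.
- Dutra [D1] proved that every generating tuple is represented by a special almost covering if $\mathcal O$ is of cone type and *sufficiently large*. This excludes spheres with at most three cone points and projective planes with at most one.
- Dutra [D2] proved the same for generating *pairs* of triangle groups, using their known classification. He asked whether it holds for all generating tuples [D2, Question 1.2].
- For sufficiently large orbifolds of cone type, Dutra and Weidmann [DW, Theorems 1.8 and 1.9] proved two further results. A generating tuple represented by a special marking is irreducible, meaning not equivalent to a tuple with a trivial entry. Every non-standard irreducible generating tuple has a unique special marking. They left triangle groups open.

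### New results

**Theorem 1.** *Let $\mathcal O$ be any closed 2-orbifold without corners. Every generating tuple of $\pi_1\mathcal O$ is represented by a pair $(\eta,T')$ with $\eta$ a special almost covering.*

*The pair can be chosen so that either $d=1$, or $x$ is a cone point, $k<p$ and $k\nmid p$. In the second case, if $\mathcal O$ is of cone type, it can be chosen to be a special marking.*

This answers Dutra's question affirmatively. It also extends the theorem to orbifolds with mirror curves, which are excluded in [D1, D2, DW].

**Corollary 2.** *Let $\Gamma$ be the triangle group of type $(p_1,p_2,p_3)$, with $\mu=1-\sum 1/p_i>0$. Let $\ell$ be the least prime dividing $p_1p_2p_3$. Every generating $n$-tuple of $\Gamma$ is represented by a special almost covering of degree less than $(n-1)/\mu$. If $3\le n\le 1+\ell\mu$, and in particular if $3\le n\le \ell-2$, all generating $n$-tuples are Nielsen equivalent.*

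**Theorem 3.** *The $(2,3,13)$ triangle group has a generating triple represented by two special markings, of degrees $12$ and $14$.*

So the two theorems of [DW] cannot both extend to triangle groups. We do not classify the coincidences between markings, and we do not treat corner reflectors.

The proof of Theorem 1 uses Stallings folds [S]. It also uses the collapsibility condition of [L, D1], and their observation that folding two 2-cells together reveals a redundancy. Those papers split $\mathcal O$ along essential curves, which is impossible for triangle groups. Instead, we attach relator discs to a graph representing the tuple until its 1-skeleton is $\pi_1$-surjective onto the 1-skeleton of $\mathcal O$. We then minimise the number of discs.

We use the theorems of Nielsen and Grushko. The first says that a generating tuple of a free group is equivalent to a basis followed by trivial entries. The second says that a generating tuple of a free product is equivalent to a concatenation of generating tuples of the factors. For the assertions about rigidity we also use the following.

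**Fact R** [DW, Theorem 3.1 and Lemma 3.2]. Let $\mathcal O'$ be compact of cone type with one boundary component. In standard generators,
$$\pi_1\mathcal O'=F(a_1,\dots,a_h)*\langle s_1\rangle*\dots*\langle s_r\rangle,$$
where $s_i$ encircles a cone point of order $m_i$. Every irreducible generating tuple is equivalent to $(a_1,\dots,a_h,s_1^{\nu_1},\dots,s_r^{\nu_r})$ with $0<\nu_i\le m_i/2$ and $\gcd(\nu_i,m_i)=1$. This tuple is rigid if and only if no $\nu_i$ equals $1$.

## 2. Optimal complexes

Fix a generating tuple $T$ of $\Gamma=\pi_1\mathcal O$.

If $\mathcal O$ is not covered by a surface, it is $S^2(m,m')$ with $1\le m'<m$ (see [Sc]). Removing a disc about the point of order $m'$ gives a special almost covering of degree one, inducing a surjection $\mathbb Z/m\to\Gamma$. We have $T\sim(g,1,\dots,1)$, and $g$ lifts to a generator of $\mathbb Z/m$. This settles that case.

So let $\mathcal O=P/\Gamma$, where $P$ is the plane or the sphere. Give $P$ the second barycentric subdivision of an invariant triangulation. Then:

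- distinct vertices of a simplex lie in distinct orbits;
- $\Gamma$ acts freely on triangles, and each edge stabiliser is trivial or generated by a reflection;
- at least two orbits of vertices have trivial stabiliser.

A *complex* will mean a 2-complex $X$ with a $\Gamma$-action having finitely many orbits of cells, together with an equivariant map $f:X\to P$ taking each closed cell homeomorphically onto a simplex. It need not be simplicial or connected. The fibres of $f$ are finite.

For a $\Gamma$-space $Z$ with connected quotient, put $\pi(Z)=\pi_1(Z\times_\Gamma E\Gamma)$. For a graph this is the fundamental group of the quotient graph of groups. For the surfaces below it is the orbifold fundamental group of the quotient. If $Z_0$ is a component of $Z$, there is an exact sequence
$$1\to\pi_1Z_0\to\pi(Z)\to\operatorname{Stab}_\Gamma(Z_0)\to1.$$

Say that $Z$ *carries* $T$ if $Z$ is connected and $T$ is the image of a generating tuple of $\pi(Z)$. This depends only on the Nielsen class of $T$. By the exact sequence, if $Z$ carries $T$ and $Z\to Z'$ is an equivariant $\pi_1$-surjective map of connected spaces, then $Z'$ carries $T$.

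**Definition.** A complex $X$ is *admissible* if:

- **(A1)** $X$ carries $T$;
- **(A2)** the map $\pi_1X^{(1)}\to\pi_1P^{(1)}$ induced on 1-skeleta is surjective;
- **(A3)** for every nonempty invariant set $\Sigma$ of triangles of $X$, some edge lies in exactly one triangle of $\Sigma$.

A *lasso* is a loop $\alpha\,\partial\Delta\,\alpha^{-1}$ in $P^{(1)}$, where $\alpha$ is an edge path from the base vertex to a vertex of a triangle $\Delta$. Since $P$ is simply connected, lassos generate $\pi_1P^{(1)}$.

**Lemma 4.** *Admissible complexes exist.*

*Proof.* Let $o$ be the base vertex of $P$. For each entry $g$ of $T$, choose an edge path of positive length from $o$ to $go$. These paths make a subdivision $X_0$ of the Cayley graph of $(\Gamma,T)$ into a complex carrying $T$.

The group $\pi(P^{(1)})$ is finitely generated. It is generated by the image of $\pi(X_0)$ together with all lassos, so finitely many lassos suffice. For each of these, attach at the identity vertex of $X_0$ an arc mapping along $\alpha$, with a copy of $\Delta$ at its far end. Extend equivariantly, using free orbits.

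The resulting complex $X$ deformation retracts equivariantly to $X_0$, so (A1) holds. Each edge lies in at most one triangle, so (A3) holds. Finally $\pi(X^{(1)})\to\pi(P^{(1)})$ is onto, and passing to the kernels of the maps to $\Gamma$ gives (A2). ∎

Let $t$ be the least number of orbits of triangles in an admissible complex. Call an admissible complex *optimal* if it attains $t$. The next lemma is the key step.

**Lemma 5.** *In an optimal complex, distinct triangles with a common vertex have distinct images in $P$.*

*Proof.* Suppose $\Delta\ne\Delta'$ have a common vertex $v$ and the same image. They lie in different orbits, since $\Gamma$ acts freely on the triangles of $P$.

Applying (A3) repeatedly, choose orbit representatives $\Delta_1,\dots,\Delta_t$ and edges $e_i\subset\Delta_i$ such that $e_i$ lies in no other triangle of $\Gamma\Delta_i\cup\dots\cup\Gamma\Delta_t$. Each $e_i$ then has trivial stabiliser. After translating, we may assume that $\Delta$ and $\Delta'$ are among the $\Delta_i$. Collapse the orbits of the $\Delta_i$ through the orbits of the $e_i$, in order. This is an equivariant deformation retraction of $X$ onto a graph $Y$ containing every vertex.

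Choose vertices $v_i\in\Delta_i$, taking $v$ for both $\Delta$ and $\Delta'$. Form $X'$ from $Y$ by attaching a new copy of each $\gamma\Delta_i$ at the single vertex $\gamma v_i$. There is a natural map $X'\to X$ over $P$.

This map is $\pi_1$-surjective on 1-skeleta. To see this, write the boundary loop of $\Delta_i$ at $v_i$ as $\alpha e_i\beta$. The paths $\alpha,\beta$ use only edges of $Y$ and translates of the $e_j$ with $j>i$. Moreover $e_i\simeq\alpha^{-1}(\partial\Delta_i)\beta^{-1}$ in $X^{(1)}$. By descending induction on $i$, every edge of $X$ is homotopic in $X^{(1)}$, relative to its endpoints, to the image of a path in $X'^{(1)}$ between the same vertices of $Y$. Hence $X'$ satisfies (A2).

The copies of $\gamma\Delta$ and $\gamma\Delta'$ in $X'$ are attached at the same vertex and have the same image. Identify them, for every $\gamma$, to obtain $X''$. Since $X'\to P$ factors through $X''$, the complex $X''$ satisfies (A2). It consists of $Y$ with triangles attached at single vertices, so it satisfies (A1) and (A3). It has $t-1$ orbits of triangles, a contradiction. ∎

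## 3. Folding produces an almost covering

Fix representatives for the orbits of edges of $P$. Among optimal complexes choose $X$ with the fewest edges over these representatives. A *fold pair* is a pair of distinct edges of $X$ with a common endpoint and the same image.

Suppose there is no fold pair. Then $X^{(1)}\to P^{(1)}$ is a $\pi_1$-surjective immersion of connected graphs. It is therefore an embedding whose image contains every cycle, so it is an isomorphism. By Lemma 5, $X$ is a subcomplex of $P$, and by (A3) it misses an orbit of triangles. Remove an invariant family of small open discs from these triangles of $P$, obtaining $Z$. The inclusion $X\to Z$ is $\pi_1$-surjective, so $Z$ carries $T$. Then $Z/\Gamma\to\mathcal O$ proves Theorem 1, with $d=k=p=1$.

From now on assume that a fold pair exists.

**Lemma 6.** *Let $a,b$ be a fold pair with common endpoint $v$. Let $\sigma$, possibly trivial, generate the stabiliser of $f(a)$. Form $\bar X$ by identifying $\gamma a$ with $\gamma b$ for all $\gamma$, and let $E$ be the set of edges identified with $a$.*

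1. *Either $E=\{a,b\}$, or $E=\{a,b,\sigma a,\sigma b\}$ and $\sigma v=v$.*
2. *Each edge of $\bar X$ lies in at most two triangles, and these have distinct images.*
3. *There is a nonempty invariant set $\Sigma$ of triangles such that each edge of $\bar X$ lies in either none or two of them.*
4. *For any such $\Sigma$, the set $E$ contains distinct edges $e,e'$, each lying in exactly one triangle of $X$. These two triangles belong to $\Sigma$.*

*Proof.* The identifications over $f(a)$ are $a=b$ and $\sigma a=\sigma b$. If these two pairs overlap, then $\sigma$ sends an edge at $v$ to an edge at $v$. As $f(\sigma v)=f(v)$, it follows that $\sigma v=v$. This proves (1).

Every nontrivial class of identified edges is a translate of $E$, so its members have a common vertex. Lemma 5 now gives (2).

Folding is $\pi_1$-surjective on 1-skeleta, so $\bar X$ satisfies (A1) and (A2). It has the same triangles as $X$ and fewer edges over the chosen representatives. It therefore fails (A3), which with (2) gives (3).

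By (A3) for $X$, some edge of $X$ lies in exactly one triangle of $\Sigma$. In $\bar X$ it must be identified with a different edge lying in a triangle of $\Sigma$. After a translation both edges belong to $E$. By (2) they lie in no further triangles. ∎

Fix a fold pair, a set $\Sigma$ as in (3) that is minimal under inclusion, and edges $e,e'$ as in (4).

Take disjoint copies of the triangles of $\Sigma$, and glue two of them along an edge whenever they share that edge in $\bar X$. The result is a complex $M$ that is a surface without boundary. Its quotient $M/\Gamma$ is connected, by minimality of $\Sigma$. The map $f:M\to P$ is a branched covering, branched at most at vertices. The edges $e,e'$ give a single edge $\bar e$ of $M$. One endpoint of $\bar e$ comes from $v$. Call the other endpoint $w$.

### Slitting $M$

For a vertex $z$ of $M$, let $M_z$ be $M$ with an invariant family of small open discs about $\Gamma z$ removed.

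For an edge $\varepsilon$ with endpoints $y,z$, define a complex $N(\varepsilon,z)$ by slitting $M$ along $\Gamma\varepsilon$, as follows. Each edge $\gamma\varepsilon$ is replaced by two copies, one for each adjacent triangle. Both copies retain the endpoint $\gamma y$. The translates of $\varepsilon$ at $\gamma z$ divide its star into *wedges*, and each wedge receives its own copy of $\gamma z$, called its *apex*. Vertices outside $\Gamma z$ are not split.

**Lemma 7.** *For $N=N(\varepsilon,z)$:*

1. *there is an equivariant map $N\to M_z$ that is a homotopy equivalence;*
2. *$N$ satisfies (A3) and has at most $t$ orbits of triangles;*
3. *every component of $N$ satisfies (A2).*

*In particular, if $M_z$ carries $T$, then $N$ is optimal.*

*Proof.* (1) Removing small neighbourhoods of the apexes is an equivariant deformation retraction. Now reglue what remains of the doubled edges. This folds disjoint finite trees onto trees, and the result is $M_z$.

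(2) An invariant set violating (A3) contains no triangle adjacent to a doubled edge. It is closed under adjacency across all other edges, and hence under adjacency in $M$. By connectedness of $M/\Gamma$ it is all of $\Sigma$, a contradiction.

(3) Consecutive apexes over one vertex of $M$ are joined by a path running out along one copy of some $\gamma\varepsilon$ and back along the other. Its image in $P^{(1)}$ is null-homotopic. So every edge loop in $M$ lifts to an edge loop in $N$ after inserting such paths.

It remains to lift lassos to $M$. Since $f$ is a branched covering, $\alpha$ lifts from any vertex over its initial point. At the terminal vertex of the lift there is a triangle over $\Delta$. Thus $\alpha\,\partial\Delta\,\alpha^{-1}$ lifts to a loop. ∎

### The almost covering

Put $N=N(\bar e,w)$. Every gluing used to build $M$, except those along $\Gamma\bar e$, already holds in $X$. Also $\gamma e$ and $\gamma e'$ share $\gamma v$ in $X$. Hence there is an equivariant map $\iota:N\to X$ over $P$, injective on edges and on triangles.

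Let $u$ be a vertex of $N$ that is not an apex. The triangles at $u$ cover the star of $f(u)$, and in $X$ they all contain $\iota(u)$. Lemma 5 gives:

> **(∗)** The map $f:M\to P$ is injective on the star of $u$, and the triangles at $u$ are the only triangles of $X$ containing $\iota(u)$.

So $f:M\to P$ is unbranched outside $\Gamma w$. It induces an almost covering
$$\eta:\mathcal O'=M_w/\Gamma\longrightarrow\mathcal O,$$
whose exceptional point $x$ is the image of $f(w)$.

This almost covering is special. Indeed, let the star of $f(w)$ have $\nu$ triangles. They form $\nu/p$ orbits under its stabiliser. Let $H$ be the stabiliser of $w$. The translates of $\bar e$ at $w$ form one $H$-orbit, so there are at most $|H|$ wedges at $w$. The triangles of a wedge share a vertex in $X$, so by Lemma 5 each wedge has at most $\nu$ triangles. As $H$ acts freely on triangles, the star of $w$ has at most $\nu$ orbits of triangles under $H$. Thus $k\le\nu/(\nu/p)=p$.

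## 4. The almost covering represents the tuple

Write $A=\pi_1\mathcal O'=\pi(N)$.

**Lemma 8.** *There are a generating tuple $T_A$ of $A$ and elements $g_1,\dots,g_m\in\Gamma$, with $m\ge0$, such that $T\sim(\eta_*T_A,g_1,\dots,g_m)$.*

*Proof.* Let $R\subset X$ be the union of the images of the apexes and of all closed cells not contained in $\iota(N)$. Every edge of $N$ has an endpoint that is not an apex. So by (∗), $X$ is obtained from $N\sqcup R$ by identifying certain vertices of $N$ with their images in $R$. Call these the *contact vertices*.

By (A3), $R$ collapses equivariantly to a graph with the same vertices. Hence $\pi(X)$ is the fundamental group of a finite graph of groups in which one vertex group is $A$ and the others are finite cyclic. The edges at $A$ correspond to the orbits of contact vertices, and their groups are the stabilisers of these vertices in $N$.

We determine these stabilisers. A nontrivial rotation preserves no wedge. So the stabiliser of an apex is trivial or is generated by a reflection, which fixes the middle edge of the wedge.

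Now let $u$ be a contact vertex that is not an apex. By (∗), $\iota(u)$ is an endpoint of an edge $c$ lying in no triangle. This edge forms a fold pair with an edge $c'$ of $N$ at $u$. Apply Lemma 6 to $c,c'$. The two edges in part (4) must be $c'$ and $\sigma c'$, and by part (1) the reflection $\sigma$ fixes $u$. By (∗), $c'$ and $\sigma c'$ are the two copies of a translate of $\bar e$, which is therefore fixed by $\sigma$. Since there are no corners, the stabiliser of $u$ is $\langle\sigma\rangle$.

Thus each nontrivial stabiliser of a contact vertex is generated by a reflection, and this reflection fixes an edge of $M$ containing the image of that vertex and ending in $\Gamma w$.

*Case 1: all contact vertices have trivial stabiliser.* This always holds for cone type. Then $A$ is a free factor of $\pi(X)$. Apply Grushko's theorem to a generating tuple of $\pi(X)$ that maps to $T$.

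*Case 2: some contact vertex has nontrivial stabiliser.* Then the boundary $C$ of $\mathcal O'$ is an interval. Its ends are joined by a mirror arc, and all other mirror components of $\mathcal O'$ are circles. Cutting off a neighbourhood of the arc gives $A=A_0*\langle\sigma\rangle$, where $\sigma$ is the reflection of the arc. By the description above, every nontrivial edge group at $A$ is conjugate in $A$ to $\langle\sigma\rangle$.

It follows that $\pi(X)=A_0*B$, where $B$ is the fundamental group of a finite graph of finite cyclic groups, one of which is $\langle\sigma\rangle$. Since there are no corners, each nontrivial edge group of $B$ has order two and equals both adjacent vertex groups. Splitting along the trivial edge groups gives
$$\pi(X)=A_0*(\langle\sigma\rangle\times F)*B',$$
with $F$ free of finite rank.

Any generating tuple of $\langle\sigma\rangle\times F$ is equivalent to one containing $\sigma$. Indeed, by Nielsen's theorem we may assume it consists of lifts of a basis of $F$, followed by elements of $\langle\sigma\rangle$. The lifts generate a torsion-free group, so one of the remaining entries is $\sigma$. Grushko's theorem now gives the required subtuple generating $A_0*\langle\sigma\rangle$. ∎

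**Lemma 9.** *The map $\eta_*$ is surjective, and $M_w$ carries $T$.*

*Proof.* The group $\Gamma_0=\eta_*A$ is the stabiliser of a component $N_0$ of $N$. By Nielsen moves, replace each $g_i$ lying in $\Gamma_0$ by $1$. If $\Gamma_0=\Gamma$, then $T\sim\eta_*(T_A,1,\dots,1)$ and we are done.

Otherwise, let $g_1,\dots,g_j$, with $j\ge1$, be the entries outside $\Gamma_0$. Choose a vertex $o\in P\setminus\Gamma f(w)$ with trivial stabiliser. Every component of $N$ maps onto $P$, so there are vertices $u\in N_0$ and $u_i\in g_iN_0$ over $o$. None of them is an apex.

For each $i\le j$, attach to $N$ a free orbit of arcs joining $\gamma u$ to $\gamma u_i$. The resulting space $N^+$ has $\pi(N^+)=A*F_j$. After multiplying the new free generators by elements of $A$, we may assume they map to $g_1,\dots,g_j$. So $N^+$ carries $T$.

Collapse the new arcs to obtain a complex $X'$. This is possible over $P$ because $f(u)=f(u_i)$. The collapse is $\pi_1$-surjective, so $X'$ satisfies (A1). By Lemma 7, it satisfies (A2) and (A3) and has at most $t$ orbits of triangles. Hence $X'$ is optimal.

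But the triangles at $u$ and those at $u_1$ form two disjoint families. They now share a vertex, and each family covers the star of $o$. This contradicts Lemma 5. ∎

**Proof of Theorem 1.** By Lemma 9, the special almost covering $\eta$ represents $T$, say with tuple $T'$. This proves the first assertion.

Suppose $d>1$. By Lemma 9, $M$ is connected. Since $P$ is simply connected, $f:M\to P$ must be branched at $w$.

If $x$ is not a cone point, the stabiliser $H$ of $w$ is trivial or generated by a reflection. Choose an edge $\varepsilon$ at $w$ fixed by $H$. Then $N(\varepsilon,w)$ is optimal by Lemma 7, and it has a single wedge at $w$. By Lemma 5, $f$ is unbranched at $w$, a contradiction. So $x$ is a cone point.

If $k\mid p$, then $\eta$ extends to a $\pi_1$-surjective orbifold covering, forcing $d=1$. So $k\nmid p$, and hence $k<p$.

Finally, suppose $\mathcal O$ is of cone type and $T'$ is not rigid. By Fact R we may assume that $T'$ has a trivial entry, or that it has the form given there with some $\nu_i=1$. In the first case remove a regular point from $\mathcal O'$. In the second case remove the $i$-th cone point. In both cases $T'$ lifts to a generating tuple of the punctured orbifold, with the distinguished entry lifting to the loop around the puncture.

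We may take the removed point to be the image of a vertex $z\in M\setminus\Gamma w$. Filling the discs about $\Gamma w$ back in shows that $M_z$ carries $T$. For any edge $\varepsilon$ at $z$, the complex $N(\varepsilon,z)$ is then optimal, and $w$ is not split in it. By Lemma 5, $f$ is unbranched at $w$, again a contradiction. ∎

## 5. Proof of Corollary 2

Represent a generating $n$-tuple $T$ as in Theorem 1. The Riemann–Hurwitz formula gives $-\chi(\mathcal O')=d\mu+k/p$. By Grushko's theorem, $\pi_1\mathcal O'$ is a free product of at most $n$ nontrivial cyclic groups, so $-\chi(\mathcal O')\le n-1$. Hence $d\mu<n-1$.

If $d>1$, then $x$ is a cone point, and the group $\pi_1(\mathcal O\setminus\operatorname{int}D)=\mathbb Z/p_i*\mathbb Z/p_j$ acts transitively on $d$ points. One of its two factors acts nontrivially, so $d\ge\ell$. Therefore $n\le1+\ell\mu$ forces $d=1$.

Let $s_1,s_2,s_3$ be the standard generators of $\Gamma$. Any two of them generate. If $d=1$, Grushko's theorem shows that $T\sim(s_i^a,s_j^b,1,\dots,1)$, where $i\ne j$ and the two powers generate $\langle s_i\rangle$ and $\langle s_j\rangle$. An entry may be replaced by any element when the other entries generate. Thus
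$$(s_i^a,s_j^b,1)\sim(s_i^a,s_j^b,s_i)\sim(s_j,s_j^b,s_i)\sim(s_1,s_2,s_3).$$
For $n\ge3$ this gives $T\sim(s_1,s_2,s_3,1,\dots,1)$. Finally, $1+\ell\mu\ge\ell-2$, because each $p_i\ge\ell$. ∎

## 6. Proof of Theorem 3

Let $\Gamma=\langle u,v\mid u^2,v^3,L^{13}\rangle$, where $L=uv$. Put
$$a=vuvuv^2uv,\qquad b=vuv^2uvuv,\qquad y=uv^2uv^2u,\qquad z=LyL^{-1},$$
and $h=ab^{-1}a^{-1}b$. Using only $u^2=v^3=1$, one finds
$$y=vL^{-3}=(uv^2)L(uv^2)^{-1},\qquad h=vL^8=yL^{11},\qquad y^2L=(uv^2)u(uv^2)^{-1}.$$
The last identity gives $y^2z^2L^2=(y^2L)^2=1$. So in $\Gamma$ we have $h=yL^{-2}=y^3z^2$. Since $h\in\langle a,b\rangle$,
$$(a,b,y^3)\sim(a,b,z^2).$$
These triples generate $\Gamma$. Indeed $y$ has order $13$, so the subgroup they generate contains $y$, then $L^{11}=y^{-1}h$, then $L$, then $v=yL^3$, and so $u$.

We describe two coverings of the sphere minus three discs by permutations, acting on the right. The cycles of $v$, $u$ and $L$ are the vertices, edges and faces of a ribbon graph. The base point is $7$.

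**Degree 12.** Take
$$u=(1\;4)(2\;5)(3\;8)(6\;9)(7\;10)(11\;12),$$
$$v=(1\;2\;3)(4\;5\;6)(7\;8\;9)(10\;11\;12).$$
Then $L=(1\;5\;3\;9\;4\;2\;6\;7\;11\;10\;8)(12)$. Cap off all boundary components except the one given by the 11-cycle. We obtain an almost covering with $(k,p)=(11,13)$. Its domain is a one-holed torus with one cone point of order $13$.

Deleting the edges $(1\;4)$, $(2\;5)$ and $(11\;12)$ leaves a spanning tree. The loops through these three edges are $a$, $b$ and $y$, and the last encircles the cone point. So the fundamental group is $F(a,b)*\langle y\mid y^{13}\rangle$. By Fact R, the tuple $(a,b,y^3)$ is rigid.

**Degree 14.** In $u$, replace $(7\;10)$ by $(7\;13)(10\;14)$. Add the cycle $(13\;14)$ to $v$. Then
$$L=(1\;5\;3\;9\;4\;2\;6\;7\;14\;11\;10\;13\;8)(12).$$
Cap off all boundary components except the one given by the 2-cycle of $v$. We obtain an almost covering with $(k,p)=(2,3)$. Its domain is again a one-holed torus with one cone point of order $13$.

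The loops through the same three edges are now $a$, $b$ and $z$, and $z$ encircles the cone point. Together with the boundary loop $\beta=uv^2u$, they generate the fundamental group. The two faces give the relations $z^{13}=1$ and $z^{-1}\beta h=1$. Eliminating $\beta$ leaves $F(a,b)*\langle z\mid z^{13}\rangle$. By Fact R, the tuple $(a,b,z^2)$ is rigid.

In both cases $k<p$ and $k\nmid p$. So these are special markings of different degrees that represent the same Nielsen class. ∎
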